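# Muckenhoupt weights for the Hardy–Littlewood maximal operator on symmetric spaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Riemannian symmetric space of noncompact type, of any rank, and let $1<p<\infty$. We prove that the centred maximal operator is bounded on $L^p(w)$ if and only if the norms of the ball averages on $L^p(w)$ decay exponentially in the radius. We describe these weights by a two-set condition and by a Jones factorisation. We also determine how far the two-layer condition, recently found for trees and real hyperbolic spaces, extends. Together with the local $A_p$ condition, it characterises the weights on every Damek–Ricci space. On a symmetric space it does so exactly when the space is a product of spaces of rank one.

## 1. Introduction

Muckenhoupt's theorem [Muc72] identifies the weights for which the Hardy–Littlewood maximal operator $M$ is bounded on $L^p(\mathbb R^n,w)$, and it extends to doubling spaces [ST89]. Symmetric spaces of noncompact type have exponential volume growth and need other methods. Their unweighted theory was settled in every rank by Clerc and Stein [CS74] for $p>1$ and by Strömberg [Str81] for $p=1$.

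The weighted theory has so far been confined to negative curvature. Sufficient conditions involving two arbitrary sets were found on trees by Ombrosi and Rivera-Ríos [ORR22], on the real hyperbolic space $\mathbb H^n$ by Antezana and Ombrosi [AO25], and on Damek–Ricci spaces by Ganguly, Rana and Sarkar [GRS25]. The introduction of [GRS25] explains why the method stops at rank one. The first characterisation is due to Yang, Yuan and Zhang [YYZ26], on the rooted $k$-ary tree. Rana [Ra26, Theorem A] then obtained one on $\mathbb H^n$, and proposed Damek–Ricci spaces as a further case. Both proofs split a sphere into a motion towards a base point followed by a motion away from it.

Here we characterise the weights on all symmetric spaces of noncompact type, by an argument that uses no such splitting. We then decide on which of these spaces the two-layer condition of [YYZ26, Ra26] remains sufficient.

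Throughout, $X$ is a proper geodesic metric space with a locally doubling Borel measure $\mu$ and a base point $o$. We write $|E|=\mu(E)$, $B_x=B(x,1)$ and $V(r)=|B(o,r)|$. We fix $1<p<\infty$. A weight $w$ is positive and locally integrable, $w(E)=\int_Ew\,d\mu$, and $\sigma=w^{1-p'}$. The norm of an operator $T$ on $L^p(w)$ is denoted by $\|T\|_w$. Put
$$A_rf(x)=\frac1{|B(x,r)|}\int_{B(x,r)}|f|\,d\mu,\qquad M=\sup_{r>0}A_r,\quad M^0=\sup_{r\le2}A_r,\quad M^\infty=\sup_{r>2}A_r .$$
We write $w\in A_{p,\rm loc}$ if $w(B)\sigma(B)^{p-1}\lesssim|B|^p$ for all balls of radius at most $1$.

### 1.1. Admissible spaces and pairs of layers

**Definition 1.1.** The space $X$ is *admissible* if:

- **(H1)** $|B(x,r)|\simeq V(r)\simeq V(r+1)$ for $x\in X$ and $r\ge1$;
- **(H2)** $|B(x,r)\cap B(y,s)|\gtrsim V(r)V(s)/V(r+s)$ whenever $r,s\ge2$ and $d(x,y)\le r+s-2$;
- **(H3)** $\|A_r\|_{L^2(\mu)\to L^2(\mu)}\lesssim e^{-cr}$ for $r\ge1$ and some $c>0$.

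Every symmetric space of noncompact type is admissible (Proposition 2.2). So is every *hyperbolic space of pure growth*, by which we mean a Gromov hyperbolic $X$ with $|B(x,r)|\simeq e^{2\rho r}$ for $r\ge1$, where $\rho>0$ (Section 5). Damek–Ricci spaces are of this kind [GRS25, Section 2].

**Definition 1.2.** A weight belongs to the *two-layer class* $\mathbb A_p$ if, for some $\varepsilon>0$,
$$w(E)\,\sigma(F)^{p-1}\lesssim e^{-\varepsilon r}V(r)^p$$
whenever $r\ge1$ and $E,F$ are measurable sets with $d(x,y)\le r$ for all $x\in E$, $y\in F$.

The layers $E,F$ may have any shape, so this is the strongest condition of its type. On $\mathbb H^n$ it defines the class of [Ra26], since both classes describe the boundedness of $M^\infty$ (Theorem B).

### 1.2. Main results

**Theorem A (Arbitrary rank).** *Let $X$ be admissible, for instance any Riemannian symmetric space of noncompact type, and let $w$ be a weight. The following are equivalent.*

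1. *$M$ is bounded on $L^p(w)$.*
2. *For some $\varepsilon>0$, $\|A_r\|_w\lesssim e^{-\varepsilon r}$ for all $r>0$.*
3. *$w\in A_{p,\rm loc}$ and, for some $\varepsilon>0$, all $r\ge1$ and all measurable $E,F$,*
$$\int_FA_r(\chi_E)\,w\,d\mu\lesssim e^{-\varepsilon r}\,w(E)^{1/p}\,w(F)^{1/p'}.$$
4. *$w=w_1w_2^{1-p}$ for weights $w_1,w_2$ such that, for some $\varepsilon>0$, $A_rw_i\lesssim e^{-\varepsilon r}w_i$ a.e. for all $r>0$.*
5. *$\sigma$ is a weight and $M$ is bounded on $L^{p'}(\sigma)$.*

*These conditions imply that $M$ is bounded on $L^q(w)$ for all $q\in(p_0,\infty)$, for some $p_0<p$. The operator $M^\infty$ alone is bounded on $L^p(w)$ if and only if (2) holds for $r>2$.*

Condition (3) is the two-set condition of [AO25, GRS25] with $\alpha=1$. In higher rank, both its sufficiency and its necessity appear to be new.

In negative curvature two concentric balls suffice. For a hyperbolic space of pure growth put
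$$[w]_{p,\varepsilon}=\sup_{z\in X,\ j,m\in\mathbb N}e^{-2\rho(p-\varepsilon)(j+m)}\,w(B(z,j))\,\sigma(B(z,m))^{p-1}.$$

**Theorem B (Negative curvature).** *Let $X$ be a hyperbolic space of pure growth, for instance a Damek–Ricci space. The following are equivalent.*

1. *$M^\infty$ is bounded on $L^p(w)$.*
2. *$w\in\mathbb A_p$.*
3. *$[w]_{p,\varepsilon}<\infty$ for some $\varepsilon>0$.*
4. *$\sigma$ is a weight and $\|M^\infty(\sigma\chi_B)\|^p_{L^p(w)}\lesssim\sigma(B)$ for all balls of radius at least $1$.*

*Hence $M$ is bounded on $L^p(w)$ if and only if $w\in A_{p,\rm loc}\cap\mathbb A_p$. For $0<\varepsilon\le p/2$,*
$$\|M^\infty\|_w\le C(X,p)\,\varepsilon^{-1-1/p}\,[w]_{p,\varepsilon}^{1/p}.\tag{1.1}$$

The corresponding estimate in [Ra26] has the factor $\varepsilon^{-2}$; see Remark 5.2.

One would most like the description $A_{p,\rm loc}\cap\mathbb A_p$ to hold in every rank. It does not, and we find exactly where it fails. On a symmetric space $G/K$, let $H(x)\in\mathfrak a$ be the Iwasawa projection, $\rho$ the half sum of the positive roots, and $W$ the Weyl group (see Section 2.3). For real $\eta\in\mathfrak a^*$ put
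$$w_\eta(x)=\exp\big(((2-p)\rho-p\eta)(H(x))\big).$$

**Theorem C (Two layers in higher rank).** *Let $X$ be a symmetric space of noncompact type.*

*(a) $M$ is bounded on $L^p(w_\eta)$ if and only if $|\rho+u\eta|<2|\rho|$ for all $u\in W$.*

*(b) If $X=X_1\times\dots\times X_k$ with factors of rank one, then $M$ is bounded on $L^p(w)$ if and only if $w\in A_{p,\rm loc}\cap\mathbb A_p$. The condition $w\in\mathbb A_p$ is equivalent to the existence of $\varepsilon>0$ with*
$$w\Big(\prod_iB(z_i,j_i)\Big)\,\sigma\Big(\prod_iB(z_i,m_i)\Big)^{p-1}\lesssim e^{(2p|\rho|-\varepsilon)|j+m|},\qquad z\in X,\ j,m\in\mathbb N^k,\tag{1.2}$$
*where $|j+m|$ is the Euclidean norm.*

*(c) If $X$ is not such a product, then $A_{p,\rm loc}\cap\mathbb A_p$ is still necessary, but it contains a weight $w_\eta$ for which $M$ is unbounded.*

Thus on $SL_3(\mathbb R)/SO(3)$, for example, no choice of layers gives a characterisation. In Section 7 we also answer, in the negative, a question of [Ra26] on the weak type.

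### 1.3. Ideas of the proofs and new ingredients

The main point is (1)⇒(2) in Theorem A. It resembles the Datko–Pazy theorem [Dat72], but the hypothesis controls a supremum of averages rather than a sum.

*The weight supplies a direction.* By (H2), the norms of the averages are submultiplicative. Suppose that they do not decay. Since the unweighted norms do decay, the height $h(x)=\log w(B_x)$ must increase linearly along the pairs of points that carry the norm.

*A fixed part of the norm moves at one speed.* We conjugate the averages by $e^{\theta h}$ with $\theta$ of order $1/r$, as in the exponential tilting of large deviation theory. A fixed part of the norm turns out to come from pairs along which $h$ grows at almost exactly one speed. The intermediate averages of a function concentrated at one height then live on disjoint sets, and the maximal inequality gives a contradiction.

*Commutators obstruct two layers.* In Theorem C(c), two large layers would produce an almost closed product of two subsets of the Iwasawa group $N$. Non-commuting root spaces rule this out.

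The remaining arguments adapt known ones. Section 5 follows [YYZ26, Ra26], Lemma 2.1 follows [Ra26, Theorem E], and the factorisation uses the iteration of [CJR83].

### 1.4. Organization

Section 2 contains preliminaries and Section 3 the decay theorem. Theorems A, B and C are proved in Sections 4, 5 and 6. Section 7 discusses the weak type and open questions.

## 2. Preliminaries

**Notations.** We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\mathbb N\cup\{0\}$. The positive constants $c,C$ may change from line to line. Implicit constants may depend on $X$, $p$ and the constants in the hypotheses, but not on points, radii, sets or functions.

### 2.1. Averages over balls

Let $X$ be admissible. For $r\in\mathbb N$ let $T_r$ be the operator with kernel
$$t_r(x,y)=V(r+2)^{-1}\chi_{\{d(x,y)<r+2\}}.$$
By (H1), $T_r|f|\simeq A_{r+2}f$ and $M^\infty f\simeq T^*f:=\sup_rT_r|f|$. By (H1) and (H2), there is $C_0\ge1$ with
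$$t_{r+s}(x,y)\le C_0\int_Xt_r(x,z)\,t_s(z,y)\,d\mu(z).\tag{2.1}$$
The $T_r$ are uniformly bounded on $L^1(\mu)$ and $L^\infty(\mu)$, so (H3) and interpolation give
$$\|T_r\|_{L^p(\mu)\to L^p(\mu)}\lesssim e^{-cr}.\tag{2.2}$$
Also $|B(x,r)|\simeq|B(y,r)|$ when $d(x,y)<r$. Hence, for all $r>0$, the kernel of $A_r$ is comparable to its transpose.

### 2.2. Local Muckenhoupt weights

Let $w\in A_{p,\rm loc}$. Then $w(B_x)\simeq w(B_y)$ for $d(x,y)\le\frac12$, and likewise for $\sigma$. Chaining along geodesics gives $w(B(x,r))\sigma(B(x,r))^{p-1}\lesssim e^{Cr}$ for $r\ge1$. Hölder's inequality and Fubini's theorem then give
$$\|A_r\|_w\lesssim e^{Cr},\qquad r\ge1.\tag{2.3}$$
Since $X$ is geodesic, balls of bounded radius are uniformly spaces of homogeneous type. The classical theory [ST89] therefore yields the following facts, as in [Ra26, Section 2.5].

- **(L1)** $M^0$ is bounded on $L^p(w)$ if and only if $w\in A_{p,\rm loc}$. Uniform boundedness of the $A_r$, $r\le2$, already implies $w\in A_{p,\rm loc}$.
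- **(L2)** The classes $A_{p,\rm loc}$ increase with $p$, and each $w\in A_{p,\rm loc}$ lies in $A_{q,\rm loc}$ for some $q<p$.

### 2.3. Symmetric spaces and spherical functions

We refer to [GV88, Hel84] for the facts in this paragraph. Let $X=G/K$ have rank $\ell$, and let $G=NAK$ be an Iwasawa decomposition. We identify $\mathfrak a$ with $\mathfrak a^*$ through the metric, and write $\eta^+$ for the dominant $W$-conjugate of $\eta$. Each point is uniquely $x=ne^Ho$ with $n\in N$ and $H=H(x)\in\mathfrak a$. The map $H(\cdot)$ is $1$-Lipschitz, and
$$d\mu=e^{-2\rho(H)}\,dn\,dH .$$
The spherical function $\varphi_\eta(x)=\int_Ke^{(\eta+\rho)(H(kx))}dk$ is $W$-invariant in $\eta$. For real $\eta$ and dominant $H$ it satisfies $\varphi_\eta(e^Ho)\lesssim(1+|H|)^Ce^{(\eta^+-\rho)(H)}$. The density of $\mu$ in polar coordinates is $\lesssim e^{2\rho(H)}$. Finally, by [Str81, Kni97],
$$V(r)\simeq r^{(\ell-1)/2}e^{2|\rho|r},\qquad r\ge1.\tag{2.4}$$

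Put $I_\eta(r)=\int_{B(o,r)}e^{(\eta+\rho)(H(x))}d\mu(x)=\int_{B(o,r)}\varphi_\eta\,d\mu$. Then
$$e^{|\eta^++\rho|r}\lesssim I_\eta(r)\lesssim r^Ce^{|\eta^++\rho|r},\qquad r\ge1.\tag{2.5}$$
The upper bound follows in polar coordinates. For the lower bound, assume $\eta=\eta^+$ and integrate over the unit ball about $e^Ho$, where $H=(r-1)(\eta+\rho)/|\eta+\rho|$.

**Lemma 2.1.** $\|A_r\|_{w_\eta}=I_\eta(r)/V(r)$.

*Proof.* Identify $X$ with the group $NA$, whose right Haar measure is $dn\,dH$. If $f=e^{(\eta+\rho)\circ H}g\ge0$, then $\|f\|_{L^p(w_\eta)}=\|g\|_{L^p(dn\,dH)}$ and
$$e^{-(\eta+\rho)(H(x))}A_rf(x)=\frac1{V(r)}\int_{B(o,r)}g(xs)\,e^{(\eta+\rho)(H(s))}\,d\mu(s).$$
Minkowski's inequality gives the upper bound. Since $NA$ is amenable, Reiter's property [RS00, Section 8.3] provides $g\ge0$ of norm one with $\sup_{s\in B(o,r)}\|g(\cdot\,s)-g\|_p$ arbitrarily small. This gives the lower bound. ∎

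**Proposition 2.2.** *Symmetric spaces of noncompact type are admissible.*

*Proof.* (H1) follows from (2.4). (H3) follows from (2.4), (2.5) and Lemma 2.1 with $p=2$ and $\eta=0$.

For (H2) let $2\le r\le s$. By (2.4), the required lower bound is comparable to $r^{(\ell-1)/2}$. Choose a maximal flat containing $x$ and $y$, and a point $z\in[x,y]$ with $d(x,z)\le r-1$ and $d(z,y)\le s-1$. In this flat take the $(\ell-1)$-dimensional disc of radius $\sqrt r/2$ centred at $z$ and orthogonal to $[x,y]$. By Pythagoras' theorem, its points lie within $r-\frac12$ of $x$ and within $s-\frac12$ of $y$. The disc contains a $1$-separated set of $\gtrsim r^{(\ell-1)/2}$ points. The balls of radius $\frac12$ about them are disjoint and lie in $B(x,r)\cap B(y,s)$. ∎

## 3. From the maximal inequality to exponential decay

In this section $X$ is admissible. For $\Gamma\ge1$ let $\mathcal F$ be the family of weights with $\|T^*\|_w\le\Gamma$, which we assume to be nonempty.

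**Theorem 3.1.** *There are $C,\varepsilon>0$, depending only on $X$, $p$ and $\Gamma$, such that $\|T_r\|_w\le Ce^{-\varepsilon r}$ for all $w\in\mathcal F$ and $r\in\mathbb N$.*

To each $w\in\mathcal F$ we attach the height function $h(x)=\log w(B_x)$.

**Lemma 3.2.** *There are $L,c>0$ such that, for all $w\in\mathcal F$:*

*(a) $|h(x)-h(y)|\le L(1+d(x,y))$;*

*(b) $w(B_x)\sigma(B_x)^{p-1}\le L$;*

*(c) $\|T_r\|_{we^{-h}}\le Le^{-cr}$.*

*Proof.* Let $d(x,y)\le1$, and let $f\ge0$ be supported in $B_y$. Then $T_1f\ge V(3)^{-1}\int f\,d\mu$ on $B_x$, so
$$w(B_x)\Big(\int f\,d\mu\Big)^p\lesssim\int f^pw\,d\mu .$$
Taking $f=\chi_{B_y}$ gives $w(B_x)\lesssim w(B_y)$, and (a) follows by chaining. Taking $y=x$ and $f=\min\{\sigma,k\}\chi_{B_x}$, and letting $k\to\infty$, gives (b).

For (c) let $u=we^{-h}$. By (a) and (b), $u(B_x)\lesssim1$ and $u^{1-p'}(B_x)\lesssim1$. Given $f\ge0$, put $g(x)=\int_{B_x}f\,d\mu$. Hölder's inequality and Fubini's theorem give $\|g\|_{L^p(\mu)}\lesssim\|f\|_{L^p(u)}$. Moreover $T_rf(x)\lesssim T_{r+2}g(x')$ for every $x'\in B_x$. Averaging over $x'$, we get
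$$\int(T_rf)^pu\,d\mu\lesssim\int(T_{r+2}g(x'))^p\,u(B_{x'})\,d\mu(x')\lesssim\|T_{r+2}g\|^p_{L^p(\mu)} .$$
Now apply (2.2). ∎

*Proof of Theorem 3.1.* For $\theta\in\mathbb R$ let
$$a_r(\theta)=\sup_{w\in\mathcal F}\|e^{\theta h}T_re^{-\theta h}\|_w=\sup_{w\in\mathcal F}\|T_r\|_{we^{p\theta h}} .$$
The conjugated operator has kernel $t_r(x,y)e^{\theta(h(x)-h(y))}$. By Lemma 3.2(a),
$$|h(x)-h(y)|\le4Lr\quad\text{whenever }t_r(x,y)\ne0.\tag{3.1}$$
So $a_r(\theta)$ is finite. Hölder's inequality, applied to the bilinear form of the kernel, shows that $\log a_r$ is convex. By (2.1), $a_{r+s}(\theta)\le C_0a_r(\theta)a_s(\theta)$. Fekete's lemma gives
$$\Lambda(\theta):=\lim_{r\to\infty}\frac{\log a_r(\theta)}r=\inf_r\frac{\log(C_0a_r(\theta))}r .$$
Since $a_r(0)\le\Gamma$, we have $\Lambda(0)\le0$. We must show that $\Lambda(0)<0$.

Suppose that $\Lambda(0)=0$. Then $\Lambda$ is finite by (3.1), and it is convex. By Lemma 3.2(c), $\Lambda(-1/p)<0$. Hence the left derivative $v$ of $\Lambda$ at $0$ is positive. Convexity gives $\Lambda(\theta)\ge v\theta$, so that
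$$C_0\,a_r(\theta)\ge e^{rv\theta}\qquad\text{for all }r\in\mathbb N,\ \theta\in\mathbb R.\tag{3.2}$$
Fix an integer $J\ge2$ and put $\zeta=v/(5J)$. Split $T_r=T_r^-+T_r^0+T_r^+$ by restricting the kernel to the pairs for which $(h(x)-h(y))/r$ lies in
$$(-\infty,v-\zeta),\qquad[v-\zeta,v+\zeta],\qquad(v+\zeta,\infty),$$
respectively. Put $b_r=\sup_{w\in\mathcal F}\|T_r^-\|_w$ and $m_r=\sup_{w\in\mathcal F}\|T_r^0\|_w$.

*Step 1: $b_r\to0$.* By the definition of $v$, there is $\theta<0$ with $\Lambda(\theta)<\theta(v-\zeta)$. On the support of the kernel of $T_r^-$ we have $1\le e^{\theta(h(x)-h(y)-(v-\zeta)r)}$. Therefore $b_r\le a_r(\theta)e^{-\theta(v-\zeta)r}\to0$.

*Step 2: a lower bound for $m_r$ that does not depend on $J$.* Define $\tau>0$ by $e^{\tau\zeta}=4C_0\Gamma$, and use (3.2) with $\theta=-\tau/r$. The kernel of $e^{v\tau}e^{\theta h}T_re^{-\theta h}$ is
$$t_r(x,y)\exp\Big(\tau\Big(v-\frac{h(x)-h(y)}r\Big)\Big).$$
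Estimating the exponential on the three ranges, with (3.1) on the first, we obtain
$$C_0^{-1}\le e^{\tau(v+4L)}b_r+e^{\tau\zeta}m_r+e^{-\tau\zeta}\Gamma .$$
The last term equals $1/(4C_0)$, and the first tends to $0$. For all large $r$ it follows that
$$m_r\ge\frac1{8C_0^2\Gamma}.\tag{3.3}$$

*Step 3: an upper bound for $m_r$.* Let $R=Jk$ with $k\in\mathbb N$, and let $w\in\mathcal F$. Suppose first that $f\ge0$ is supported in a slab $\{b\le h<b+\zeta R\}$. For $t\in\{k,2k,\dots,(J-1)k\}$ put
$$Y_t=\{b+vt-\zeta R\le h\le b+vt+3\zeta R\}.$$
These $J-1$ sets are disjoint, because $vk=5\zeta R$.

Let $y$ lie in the slab and let $h(x)-h(y)\le(v+\zeta)R$. If a point $z$ satisfies both
$$h(z)-h(y)\ge(v-\zeta)t\quad\text{and}\quad h(x)-h(z)\ge(v-\zeta)(R-t),$$
then $z\in Y_t$. Hence (2.1) gives the pointwise bound
$$T_R^0f\le C_0\Big(T_{R-t}T_t^-f+T_{R-t}^-T_tf+T_{R-t}(\chi_{Y_t}T^*f)\Big).$$
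By disjointness and the maximal inequality, some $t$ satisfies
$$\|\chi_{Y_t}T^*f\|_{L^p(w)}\le(J-1)^{-1/p}\,\Gamma\,\|f\|_{L^p(w)} .$$
With this $t$,
$$\|T_R^0f\|_{L^p(w)}\le C_0\Big(2\Gamma\sup_{r\ge k}b_r+\Gamma^2(J-1)^{-1/p}\Big)\|f\|_{L^p(w)}.\tag{3.4}$$

For general $f\ge0$ write $f=\sum_{i\in\mathbb Z}f_i$, where $f_i$ is the restriction of $f$ to $\{i\zeta R\le h<(i+1)\zeta R\}$. Each point lies in at most three of the sets $\{T_R^0f_i\ne0\}$. So (3.4) holds for $f$ with an additional factor $3$.

Letting $k\to\infty$ and using Step 1 and (3.3), we find
$$\frac1{8C_0^2\Gamma}\le3C_0\Gamma^2(J-1)^{-1/p}.$$
This is false for large $J$. Hence $\Lambda(0)<0$. ∎

**Corollary 3.3.** *If $M^\infty$ is bounded on $L^p(w)$, then $w\in\mathbb A_p$.*

*Proof.* Let $E,F,r$ be as in Definition 1.2, with $E,F$ nonempty. We may assume $r\in\mathbb N$. By Lemma 3.2(b), $\sigma(F)<\infty$. On $E$ we have $T_r(\sigma\chi_F)=\sigma(F)/V(r+2)$. Hence $w(E)\sigma(F)^{p-1}\le V(r+2)^p\|T_r\|_w^p$, and Theorem 3.1 applies. ∎

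## 4. General weights: proof of Theorem A

The assertion on $M^\infty$ follows from Theorem 3.1 and the bound $T^*f\le\sum_rT_r|f|$. Together with (L1), it gives (1)⇔(2).

*(2)⇔(5).* Condition (2) implies $w\in A_{p,\rm loc}$, so $\sigma$ is a weight. The kernel of $A_r$ is comparable to its transpose, so (2) holds for $(p,w)$ if and only if it holds for $(p',\sigma)$. Now apply (1)⇔(2) to $(p',\sigma)$.

*(2)⇒(3).* Use (L1) and Hölder's inequality.

*(3)⇒(1), and openness.* By (L2), $w\in A_{q,\rm loc}$ for some $q\in(1,p)$. By (2.3), $A_r$ has norm $\lesssim e^{Cr}$ on $L^q(w)$ for $r\ge1$. Condition (3) says that $A_r$ has restricted weak type $(p,p)$ with constant $\lesssim e^{-\varepsilon r}$. Let $1/s=\vartheta/q+(1-\vartheta)/p$ with $0<\vartheta<1$. The Marcinkiewicz theorem for restricted weak type [Gra14, Theorem 1.4.19] gives
$$\|A_r\|_{L^s(w)\to L^s(w)}\lesssim_\vartheta e^{(C\vartheta-(1-\vartheta)\varepsilon)r}.$$
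For small $\vartheta$ this decays exponentially, and $s<p$. Interpolation with $L^\infty$ gives exponential decay on $L^{s_1}(w)$ for every $s_1\in[s,\infty)$. Summing over $r$ and using (L1) and (L2), we see that $M$ is bounded on all these spaces.

*(2)⇒(4).* We know that (2) holds for both $(p,w)$ and $(p',\sigma)$. So for small $\varepsilon>0$ the operator
$$\mathcal Tf=\sup_{r>0}e^{\varepsilon r}A_rf\lesssim M^0f+\sum_{r\in\mathbb N}e^{\varepsilon r}T_r|f|$$
is bounded on $L^p(w)$ and on $L^{p'}(\sigma)$. Therefore the sublinear operator
$$S\phi=\big(w^{-1/p}\,\mathcal T(|\phi|^pw^{1/p})\big)^{1/p}+\big(w^{1/p}\,\mathcal T(|\phi|^{p'}w^{-1/p})\big)^{1/p'}$$
is bounded on $L^{pp'}(\mu)$. Take a positive $\phi_0$ in this space and put $\phi=\sum_{k\ge0}(2\|S\|)^{-k}S^k\phi_0$. Then $S\phi\lesssim\phi$. Hence $w_1=\phi^pw^{1/p}$ and $w_2=\phi^{p'}w^{-1/p}$ satisfy $\mathcal Tw_i\lesssim w_i$, and $w=w_1w_2^{1-p}$.

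*(4)⇒(2).* Hölder's inequality gives $(A_rf)^p\le(A_rw_2)^{p-1}A_r(|f|^pw_2^{1-p})$. Multiply by $w_1w_2^{1-p}$, integrate, and transpose $A_r$:
$$\|A_rf\|^p_{L^p(w)}\lesssim e^{-\varepsilon(p-1)r}\int|f|^pw_2^{1-p}\,A_rw_1\,d\mu\lesssim e^{-\varepsilon pr}\|f\|^p_{L^p(w)}.\qquad∎$$

## 5. Negative curvature: proof of Theorem B

### 5.1. Decomposition of balls

We treat products at the same time. Let $X=X_1\times\dots\times X_k$, $k\ge1$, where the $X_i$ are hyperbolic spaces of pure growth and $d^2=\sum_id_i^2$. Write $\mathbf B(z,j)=\prod_iB(z_i,j_i)$ and $U_rf(x)=\int_{B(x,r)}|f|\,d\mu$.

**Lemma 5.1.** *There is $s\in\mathbb N$ such that, for every weight and every $r\ge1$,*
$$\|U_r\|_w\lesssim\sum_{\substack{j,m\in\mathbb Z_+^k\\|j+m|<r}}\ \sup_{z\in X}\ w(\mathbf B(z,j+s))^{1/p}\,\sigma(\mathbf B(z,m+s))^{1/p'},$$
*where $s$ is added to each coordinate.*

*Proof.* First let $k=1$, and suppose that triangles are $\delta$-slim. Fix an integer $s\ge2\delta+3$ and a maximal $1$-separated set $Z$. For $z\in Z$ define the slice
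$$\Omega_z(m)=\{y:\ d(z,y)<m+s,\ \ d(o,y)\ge d(o,z)+m-s\}.$$
We need two properties.

(a) *For all $x,y$ there are $z,j,m$ with $x\in\Omega_z(j)$, $y\in\Omega_z(m)$ and $j+m\le d(x,y)$.* Indeed, some $c\in[x,y]$ lies within $\delta$ of both $[o,x]$ and $[o,y]$. Then $d(o,x)\ge d(o,c)+d(c,x)-2\delta$, and likewise for $y$. Take $z\in Z$ with $d(z,c)\le1$, $j=\lfloor d(c,x)\rfloor$ and $m=\lfloor d(c,y)\rfloor$.

(b) *$\sum_{z\in Z}\chi_{\Omega_z(m)}\lesssim1$, uniformly in $m$.* Indeed, if $y\in\Omega_z(m)$, then $d(o,z)+d(z,y)\le d(o,y)+2s$. By hyperbolicity, $z$ lies within bounded distance of $[o,y]$. Also $|d(z,y)-m|\le s$. So $z$ lies in a ball of bounded radius determined by $y$ and $m$.

For general $k$ take products of these slices, with $z\in\prod_iZ_i$. Property (b) persists, and (a) holds with $|j+m|\le d(x,y)$. Hence, for $f,g\ge0$,
$$\int(U_rf)\,g\,d\mu\le\sum_{|j+m|<r}\ \sum_z\int_{\Omega_z(m)}f\,d\mu\int_{\Omega_z(j)}g\,d\mu .$$
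Apply Hölder's inequality to each integral and then to the sum over $z$. By (b), that sum is at most a constant times the supremum in the statement times $\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$. ∎

From now on let $k=1$. Lemma 5.1 with $w=1$ and $p=2$ gives $\|A_r\|_{L^2\to L^2}\lesssim re^{-\rho r}$, which is (H3). Condition (H1) is clear. Condition (H2) holds because the intersection of the two balls contains a unit ball. Thus $X$ is admissible.

### 5.2. Proof of Theorem B

(1)⇒(2) is Corollary 3.3, and (2)⇒(3) is immediate. (1)⇒(4) follows from Lemma 3.2(b) and the maximal inequality.

*(3)⇒(1).* Decreasing $\varepsilon$, we may assume $\varepsilon\le p/2$. Lemma 5.1 gives $\|T_r\|_w\lesssim[w]_{p,\varepsilon}^{1/p}\,re^{-2\rho\varepsilon r/p}$, uniformly in $\varepsilon$. Therefore
$$\|T^*\|_w^p\le\sum_r\|T_r\|_w^p\lesssim[w]_{p,\varepsilon}\,\varepsilon^{-p-1},$$
which is (1.1).

*(4)⇒(3).* Put $\kappa=2\rho$ and, for $j\in\mathbb N$,
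$$q_j(z)=e^{-\kappa pj}w(B(z,j))\sigma(B_z)^{p-1},\qquad s_j(z)=e^{-\kappa pj}w(B_z)\sigma(B(z,j))^{p-1}.$$
Let $q_j$ and $s_j$ be the suprema over $z$. Since $w(B_z)\sigma(B_z)^{p-1}\gtrsim1$, it suffices to prove that $q_j$ and $s_j$ decay exponentially.

We have $M^\infty(\sigma\chi_{B_z})\gtrsim e^{-\kappa d(\cdot,z)}\sigma(B_z)$ everywhere, and $M^\infty(\sigma\chi_{B(z,j)})\gtrsim e^{-\kappa j}\sigma(B(z,j))$ on $B_z$. So (4) gives
$$\sum_jq_j(z)\lesssim1,\qquad s_j\lesssim1.\tag{5.1}$$
Let $Z_j=\{x:|d(z,x)-j|<1\}$. For any measure $\nu$ and $i,j\in\mathbb N$,
$$\begin{aligned}\nu(B(z,i+j))&\lesssim\int_{B(z,j+1)}\nu(B(x,i+1))\,d\mu(x),\\ \nu\big(B(z,i+j)\setminus B(z,j)\big)&\lesssim\int_{Z_j}\nu(B(x,i+1))\,d\mu(x).\end{aligned}\tag{5.2}$$
Indeed, for each $y$ in the set on the left, there is a unit ball of admissible $x$, centred on $[z,y]$, with $y\in B(x,i+1)$.

Apply the first inequality to $w$ and to $\sigma$, using $w(B_x)\sigma(B_x)^{p-1}\gtrsim1$ and Fubini's theorem. This gives
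$$q_{i+j}(z)\lesssim q_{i+1}\,q_{j+2}(z),\qquad s_{i+j}\lesssim s_{i+1}\,s_{j+2}.\tag{5.3}$$
The sequences $(q_{j+3})$ and $(s_{j+3})$ are thus submultiplicative up to a constant, and it suffices to show that they tend to zero.

Averaging (5.3) over $1\le j<m$ with $i=m-j$, and using (5.1), gives $q_m\lesssim1/m$.

For $s_m$ let $m\ge4$, $f=\sigma\chi_{B(z,m)}$ and $\Sigma_j=e^{\kappa p'j}w(B_z)^{1-p'}$. By (5.1), $\sigma(B(z,j))\lesssim\Sigma_j$. By (4), some $1\le j\le m/2$ satisfies $\|\chi_{Z_j}M^\infty f\|^p_{L^p(w)}\lesssim\Sigma_m/m$. The second inequality of (5.2), with $\nu=f\,d\mu$, and Hölder's inequality now give
$$\sigma(B(z,m))\lesssim\Sigma_j+e^{\kappa(m-j)}\,\Sigma_{j+1}^{1/p'}\,(\Sigma_m/m)^{1/p}\lesssim m^{-1/p}\,\Sigma_m .$$
Hence $s_m\lesssim m^{-1/p'}$, and (3) follows. The assertion on $M$ follows from (L1). ∎

**Remark 5.2.** The gain in (1.1) comes only from summing the $p$-th powers of the norms. Applied to the annular estimate of [Ra26], the same summation replaces $\varepsilon^{-2}$ by $\varepsilon^{-1-1/p}$ for the weight constant used there.

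## 6. Higher rank: proof of Theorem C

### 6.1. Parts (a) and (b)

Since $\log w_\eta$ is Lipschitz, $w_\eta\in A_{p,\rm loc}$. By Lemma 2.1, (2.4) and (2.5), $\|A_r\|_{w_\eta}$ decays exponentially if and only if $|\rho+\eta^+|<2|\rho|$. As $|\rho+\eta^+|=\max_{u\in W}|\rho+u\eta|$, part (a) follows from Theorem A.

For (b), Corollary 3.3 shows that the boundedness of $M^\infty$ implies $w\in\mathbb A_p$. By (2.4), $w\in\mathbb A_p$ implies (1.2). Conversely, assume (1.2) with $\varepsilon$ small. Lemma 5.1 gives $\|U_r\|_w\lesssim r^{2k}e^{(2|\rho|-\varepsilon/p)r}$, so $M^\infty$ is bounded. We conclude by (L1).

### 6.2. Part (c)

Necessity follows from Corollary 3.3 and (L1). Since $X$ is not a product of spaces of rank one, there are simple roots $\alpha,\beta$ with $\langle\alpha,\beta\rangle<0$. Let $s_\alpha$ be the reflection in $\alpha$, and put
$$\eta=s_\alpha\rho,\qquad w=w_\eta .$$
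By (a), $M$ is unbounded on $L^p(w)$. It remains to prove that $w\in\mathbb A_p$.

*Step 1: reduction to subsets of $N$.* We write $|\cdot|$ also for Haar measure on $N$ and its subgroups. Let $\mathcal S(H,r)=\{n\in N:d(o,ne^Ho)\le r\}$. This set is empty unless $|H|\le r$.

For $|H'-H|\le1$ we have $\mathcal S(H,r)\subset\mathcal S(H',r+1)$, and $\int_{\mathfrak a}e^{-\rho(H')}|\mathcal S(H',r+1)|\,dH'\le I_0(r+2)$. So (2.5) gives
$$|\mathcal S(H,r)|\lesssim r^Ce^{\rho(H)+|\rho|r}.\tag{6.1}$$

Let $E,F,r$ be as in Definition 1.2. We may assume that $E$ and $F$ are compact and nonempty. Put $E_H=\{n:ne^Ho\in E\}$, and define $F_H$ similarly. We have
$$w\,d\mu=e^{-p(\eta+\rho)(H)}dn\,dH,\qquad\sigma\,d\mu=e^{p'(\eta-\rho)(H)}dn\,dH,$$
and the sets $H(E)$, $H(F)$ have diameter at most $2r$. Therefore
$$w(E)^{1/p}\sigma(F)^{1/p'}\lesssim r^\ell\sup_{H,H'}e^{-(\eta+\rho)(H)+(\eta-\rho)(H')}|E_H|^{1/p}|F_{H'}|^{1/p'}.$$
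The sets $P=e^{-H'}E_He^{H'}$ and $Q=e^{-H'}F_{H'}e^{H'}$ satisfy $Q^{-1}P\subset\mathcal S(H-H',r)$. This conjugation multiplies measures by $e^{-2\rho(H')}$. So it suffices to find $\varepsilon>0$ with
$$e^{-(\eta+\rho)(H)}|P|^{1/p}|Q|^{1/p'}\lesssim e^{(2|\rho|-\varepsilon)r}\tag{6.2}$$
for all $H$ and all nonempty compact $P,Q\subset N$ such that $Q^{-1}P\subset\mathcal S(H,r)$.

Both $|P|$ and $|Q|$ are at most $|\mathcal S(H,r)|$. By (6.1), the left side of (6.2) is $\lesssim r^Ce^{|\rho|r-\eta(H)}$. Put $H_r=-r\eta/|\rho|$, and let $\delta\in(0,1)$ be small. If $|H-H_r|>\delta r$, then $-\eta(H)\le(1-\delta^2/2)|\rho|r$, and (6.2) follows.

Assume now that $|H-H_r|\le\delta r$. Then
$$Q^{-1}P\subset\mathcal S:=\mathcal S(H_r,(1+\delta)r).$$
Write $a\preceq b$ if $a\le C_\delta e^{C\delta r}b$ with $C$ independent of $\delta$. Let $\Theta=e^{\rho(H_r)+|\rho|r}=e^{c_0r}$, where $c_0>0$ because $s_\alpha\rho\ne\rho$. Then $|P|,|Q|\preceq\Theta$ and $e^{-(\eta+\rho)(H)}\Theta\preceq e^{2|\rho|r}$. So (6.2) follows, for small $\delta$, once we prove
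$$\min\{|P|,|Q|\}\preceq e^{-c_1r}\Theta\quad\text{with }c_1>0\text{ independent of }\delta.\tag{6.3}$$

*Step 2: the shape of $\mathcal S$.* Let $\mathfrak n_\alpha=\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha}$, and let $\mathfrak n'$ be the sum of the other positive root spaces. Then $N=N'N_\alpha$ with $N'$ normal. We write $n=n'n_\alpha$, so that $dn=dn'\,dn_\alpha$. Conjugation by $N_\alpha$ preserves $dn'$.

Let $\mathcal S_\alpha$ be the projection of $\mathcal S$ to $N_\alpha$. We claim that, for some $1\le L\preceq1$,
$$\mathcal S\subset\mathcal B\,\mathcal S_\alpha,\qquad\mathcal B:=\{n'\in N':|\log n'|\le L\},\qquad|\mathcal S_\alpha|\preceq\Theta.\tag{6.4}$$

The element $H_r$ is regular. It is positive on $\alpha$ and negative on the roots of $\mathfrak n'$. So the sum of the root spaces that are positive on $H_r$ is $\mathfrak u=\mathfrak n_\alpha\oplus\theta\mathfrak n'$, where $\theta$ is the Cartan involution.

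Let $\pi$ be the representation of $G$ on $\bigwedge^{\dim\mathfrak n}\mathfrak g$, with the inner product induced by the Killing form and $\theta$. Let $\xi$ be a unit vector representing $\mathfrak u$. Then $N_\alpha$ fixes $\xi$, and $\pi(e^{H_r})\xi=e^{2|\rho|r}\xi$. The Cartan decomposition gives $\|\pi(g)\|\le e^{2|\rho|d(o,go)}$. Applying this to $g=ne^{H_r}$, we get
$$\|\pi(n')\xi\|\le e^{2|\rho|\delta r}\qquad\text{for }n\in\mathcal S .$$

On the other hand, $\|\pi(n')\xi\|\gtrsim|\log n'|^c$ for $|\log n'|\ge1$. To see this, put $Y=\eta/|\rho|=-H_r/r$ and write $n'=e^{tY}n_0e^{-tY}$ with $t\ge0$ and $|\log n_0|=1$. Then $|\log n'|\le e^{Ct}$. The group $N'$ lies in the nilpotent group opposite to $\exp\mathfrak u$, which meets the normaliser of $\mathfrak u$ trivially. By compactness, $\|\pi(n_0)\xi-\xi\|\gtrsim1$. The vector $\pi(n_0)\xi-\xi$ lies in eigenspaces of $d\pi(Y)$ whose eigenvalues exceed that of $\xi$. Hence $\|\pi(n')\xi\|\gtrsim e^{ct}$, as required. This proves the inclusion in (6.4).

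Finally, $\|\mathrm{Ad}\,n'\|$ grows polynomially in $|\log n'|$, so $d(o,n'o)\le C\delta r+C_\delta$ on $\mathcal B$. It follows that $\{n':|\log n'|\le1\}\,\mathcal S_\alpha$ lies in $\mathcal S(H_r,(1+C\delta)r+C_\delta)$. Now (6.1) gives $|\mathcal S_\alpha|\preceq\Theta$.

*Step 3: commutators.* For $q\in Q$ and $n\in P$ we have $q^{-1}n=(q_\alpha^{-1}q'^{-1}n'q_\alpha)(q_\alpha^{-1}n_\alpha)$. So (6.4) gives
$$q'^{-1}n'\in q_\alpha\mathcal Bq_\alpha^{-1},\qquad n_\alpha\in q_\alpha\mathcal S_\alpha.\tag{6.5}$$
Fix $q\in Q$ and put $c_2=c_0/(2\dim N_\alpha)$.

Suppose first that $|\log(q_\alpha^{-1}\tilde q_\alpha)|\le e^{c_2r}$ for all $\tilde q\in Q$. Then the projection of $Q$ to $N_\alpha$ has measure $\lesssim e^{c_0r/2}$. By (6.5) with a fixed $n\in P$, each fibre of $Q$ has measure at most $|\mathcal B|\preceq1$. Hence $|Q|\preceq e^{-c_0r/2}\Theta$.

Otherwise there is $\tilde q\in Q$ such that $g=q_\alpha^{-1}\tilde q_\alpha$ satisfies $|\log g|>e^{c_2r}$. Apply (6.5) to both $q$ and $\tilde q$. For $n_1,n_2\in P$ we get
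$$q_\alpha^{-1}\,n_1'^{-1}n_2'\,q_\alpha\in\mathcal B^{-1}\mathcal B\cap g\,\mathcal B^{-1}\mathcal B\,g^{-1}.$$
The group law is polynomial, so $|\log|\le L'$ on $\mathcal B^{-1}\mathcal B$ for some $L'\preceq1$. The projection of $P$ to $N'$ therefore has measure at most
$$\big|\{Z\in\mathfrak n':|Z|\le L',\ |\mathrm{Ad}(g^{-1})Z|\le L'\}\big|\preceq\|\mathrm{Ad}(g^{-1})|_{\mathfrak n'}\|^{-1}.$$

Here we use the root $\beta$. For $\gamma\in\{\alpha,2\alpha\}$ we have $\langle\beta,\gamma\rangle<0$. By the representation theory of $\mathfrak{sl}_2$, every nonzero element of $\mathfrak g_\gamma$ acts injectively on $\mathfrak g_\beta\subset\mathfrak n'$. The two values of $\gamma$ lead to different root spaces, so $\mathfrak n_\alpha$ acts faithfully on $\mathfrak n'$. Since the logarithm of a unipotent matrix is a polynomial in that matrix,
$$|\log g|\lesssim\|\mathrm{ad}(\log g)|_{\mathfrak n'}\|\lesssim\|\mathrm{Ad}(g^{-1})|_{\mathfrak n'}\|^C .$$
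With the second inclusion of (6.5), this gives $|P|\preceq e^{-c_2r/C}|\mathcal S_\alpha|\preceq e^{-c_2r/C}\Theta$.

In both cases (6.3) holds, and the proof is complete. ∎

## 7. Concluding remarks and open questions

**(1) The weak type.** On $\mathbb H^n$, with $2\rho=n-1$, it is asked in [Ra26] whether the weak type $(p,p)$ implies a decay condition called $(\mathcal W_P)$. At the base point, this condition requires that
$$e^{-2\rho pm}\,w(B_o)\,\sigma\big(\{m-1\le d(o,\cdot)\le m+1\}\big)^{p-1}\tag{7.1}$$
decay exponentially in $m$. For $p=1$ the last factor is the essential supremum of $w^{-1}$ on the shell. The answer is negative.

**Proposition 7.1.** *Let $1\le p<\infty$, and let $\gamma$ be a unit speed geodesic of $\mathbb H^n$ with $\gamma(0)=o$. Let $\gamma(t(x))$ be the point of $\gamma$ nearest to $x$, and let $D(x)=d(x,\gamma)$. For $w=e^{-2\rho pt-\rho D}$, the operator $M$ maps $L^p(w)$ to $L^{p,\infty}(w)$, but $(\mathcal W_P)$ fails.*

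*Proof.* On the unit ball about $\gamma(m)$ we have $w\simeq e^{-2\rho pm}$, so (7.1) is bounded below.

Let $\|f\|_{L^p(w)}=1$ and $X_i=\{i\le t<i+1\}$. For $x\in X_i$ split $f$ into its restriction to $X_{i-1}\cup X_i\cup X_{i+1}$ and the remainder $f_\infty$. On these three slabs $w\simeq e^{-2\rho pi}e^{-\rho d(\cdot,\gamma(i))}$. By [Ra26, Theorem C(c)], $M$ has weak type $(p,p)$ for the radial weight $e^{-\rho d(\cdot,o)}$. Summing over $i$ handles the first part.

For $y\in X_j$ with $|i-j|\ge2$, we have $d(x,y)\ge1$ and
$$\cosh d(x,y)\ge\cosh D(x)\cosh D(y)\,\big(\cosh(t(x)-t(y))-1\big).$$
Hence $d(x,y)\ge D(x)+D(y)+|i-j|-C$. Since $|X_j\cap\{D\le s\}|\lesssim e^{2\rho s}$, Hölder's inequality gives
$$\int_{X_j\cap\{D\le s\}}|f|\,d\mu\lesssim e^{2\rho j}e^{(2\rho-\rho/p)s}.$$
With $s_j=r-D(x)-|i-j|+C$, we obtain for $r\ge1$
$$A_rf_\infty(x)\lesssim e^{-2\rho D(x)}\sum_{j:\,s_j\ge0}e^{2\rho(j-|i-j|)}e^{-\rho s_j/p}\lesssim e^{2\rho(t(x)-D(x))}.$$
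Finally, for $\lambda=e^{2\rho t_0}$,
$$w\big(\{e^{2\rho(t-D)}>\lambda\}\big)\lesssim\int_{t_0}^\infty e^{-2\rho pt}e^{\rho(t-t_0)}\,dt\lesssim\lambda^{-p}.\qquad∎$$

We have no characterisation of the weak type for general weights, even on $\mathbb H^n$.

**(2) Testing in higher rank.** We do not know whether the testing condition (4) of Theorem B is sufficient in higher rank. Outside products of spaces of rank one, our characterisations involve arbitrary sets or a factorisation. Theorem C(c) shows that pairs of layers cannot replace them.

**(3) Constants.** Theorem 3.1 gives a decay rate depending only on $X$, $p$ and $\|M^\infty\|_w$, but no explicit formula for it. We have also not determined the optimal power of $\varepsilon$ in (1.1).
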